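\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\flux}{flux}
\DeclareMathOperator{\length}{length}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Chebyshev polynomials with zeros on arcs and curves]
{Asymptotics for Chebyshev polynomials with zeros on Jordan arcs and curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a Jordan arc. Buchecker, Eichinger, Rubin and Wennman asked whether the least uniform norm on $\Gamma$ of a monic polynomial of degree $n$ with all its zeros on $\Gamma$ is asymptotic to $2\capa(\Gamma)^n$, the value Widom had conjectured for unrestricted zeros. We prove this for every Ahlfors regular arc or closed curve, with no smoothness assumption. The lower estimate holds whenever $\Gamma$ is rectifiable. We also determine the asymptotics for a finite system of Ahlfors regular arcs and curves carrying a weight. Here an almost periodic factor appears, which is given by a distance to the integer lattice.
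\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Gamma$ be the union of rectifiable Jordan arcs and Jordan curves $\Gamma_1,\dots,\Gamma_p$, pairwise disjoint and exterior to one another, and let $w$ be a positive continuous function on $\Gamma$. We write $\mathcal P_n^*$ for the set of monic polynomials of degree $n$ whose zeros all lie on $\Gamma$, and put
\[
t_n^*(\Gamma,w):=\min_{P\in\mathcal P_n^*}\|wP\|_\Gamma,
\]
where $\|\cdot\|_\Gamma$ is the uniform norm. A minimizer, which need not be unique, is called a \textit{restricted Chebyshev polynomial}.

Let $\Omega$ be the unbounded component of $\overline{\mathbb C}\setminus\Gamma$, let $\mu$ be the equilibrium measure of $\Gamma$, and let
\[
g(z)=\int\log|z-\zeta|\,d\mu(\zeta)-\log\capa(\Gamma)
\]
be the Green function of $\Omega$ with pole at infinity. It is continuous on $\mathbb C$ and vanishes off $\Omega$. The \textit{restricted Widom factors} are
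\begin{equation}\label{eq:W}
W_n^*(\Gamma,w):=\frac{t_n^*(\Gamma,w)}{S(w)\capa(\Gamma)^n},
\qquad S(w):=\exp\int\log w\,d\mu .
\end{equation}

When the zeros are free, Widom \cite{Wi} found the asymptotics of the corresponding factors for systems of smooth curves and for systems of real intervals. He conjectured the limit $2$ for a smooth arc. This fails already for circular arcs; see \cite{TD,TY}. Buchecker, Eichinger, Rubin and Wennman \cite{BERW} recently found the true limit for analytic arcs. In \cite[\S1.2]{BERW} they ask whether Widom's value is restored by confining the zeros to the arc, that is, whether
\begin{equation}\label{eq:question}
\lim_{n\to\infty}W_n^*(\Gamma,1)=2.
\end{equation}
They note that (\ref{eq:question}) holds for segments and circular arcs, expect it for sufficiently smooth arcs, and state that their construction can be adapted to give the upper estimate. A footnote there reports that Z.~Kabluchko has communicated a proof for analytic arcs, and a counterexample when no regularity is assumed, both found with ChatGPT. We have not seen these arguments.

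For smooth closed curves, Totik \cite{To1,To2} showed that $k$ zeros on $\Gamma$ raise the norm by a factor of at least $1+ck/n$, which gives $W_n^*(\Gamma,1)\ge1+c$ with some $c>0$. For unions of intervals, Farkas, Nagy and R\'ev\'esz \cite{FNR1} compare the restricted and the unrestricted minimum up to a constant factor.

We prove (\ref{eq:question}) for all arcs and closed curves that are \textit{Ahlfors regular}, meaning that
\[
\length\big(\Gamma\cap B(z,r)\big)\le Cr
\]
for every disk $B(z,r)$. This class contains all chord-arc curves, and all piecewise $C^1$ curves with arbitrary corners and cusps. We also solve the problem for any number of components.

The answer for several components needs some more notation. For $f\in L^1(\mu)$, let $H[f]$ be the harmonic function in $\Omega$ obtained by integrating $f$ against harmonic measure. Thus $H[f](\infty)=\int f\,d\mu$. We put $\omega_j:=H[1_{\Gamma_j}]$. Every point of $\Gamma$ is regular for the Dirichlet problem, so the balayage formula \cite[\S II.4]{ST} gives
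\begin{equation}\label{eq:outer}
\log|P|-ng=H[\log|P|]\quad\text{in }\Omega,\qquad P\in\mathcal P_n^*.
\end{equation}
At infinity the left-hand side has the value $n\log\capa(\Gamma)$.

Surround each $\Gamma_j$ closely by a smooth Jordan curve $C_j\subset\Omega$, with outer normal $\nu$. For $u$ harmonic in $\Omega\setminus\{\infty\}$, set
\[
\flux(u):=\Big(\frac1{2\pi}\int_{C_j}\frac{\partial u}{\partial\nu}\,|dz|\Big)_{j=1}^p .
\]
Then $\flux(g)=\boldsymbol\mu:=(\mu(\Gamma_j))_{j=1}^p$, while $\flux(\log|P|)$ lists the numbers of zeros of $P\in\mathcal P_n^*$ on the components. If $u$ is also harmonic at infinity, then $\flux(u)$ lies in $\mathbb R^p_0:=\{x\in\mathbb R^p:\sum_jx_j=0\}$. By Harnack's inequality, $f\mapsto\flux(H[f])$ is bounded on $L^1(\mu)$. Hence there is a bounded measurable $\kappa:\Gamma\to\mathbb R_0^p$ with
\begin{equation}\label{eq:kappa}
\flux(H[f])=\int f\kappa\,d\mu,\qquad \int\kappa\,d\mu=0 .
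\end{equation}
For smooth $\Gamma$, Green's formula shows that $\kappa_j$ is the quotient of the normal derivatives of $\omega_j$ and $g$, each summed over the two sides in the case of an arc.

If $c_1,\dots,c_p$ are not all equal and $c_k$ is the largest of them, then the $k$th coordinate of $\flux(\sum_jc_j\omega_j)$ is negative. Consequently,
\begin{equation}\label{eq:onto}
c\mapsto\flux\Big(\sum_jc_j\omega_j\Big)\ \text{ maps $\mathbb R^p$ onto $\mathbb R_0^p$, with kernel }\mathbb R\cdot(1,\dots,1).
\end{equation}

Ahlfors regularity will be used only through the following extension of the Hayman--Wu theorem, due to Bishop and Jones \cite{BJ}; see also \cite[Ch.~X]{GM}.

\begin{lemma}\label{lem:BJ}
If $\Gamma$ is Ahlfors regular, there is a constant $C_\Gamma$ such that $\length f(\Gamma_j\cap U)\le C_\Gamma$ for every $j$, every simply connected domain $U$ and every conformal map $f$ of $U$ onto the unit disk $\mathbb D$.
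\end{lemma}

\section{Main results}\label{sec:main}

The theorems stated here are proved in Section~\ref{sec:proofs}, with the help of the polynomials constructed in Section~\ref{sec:equi}. The first one answers the question (\ref{eq:question}).

\begin{theorem}\label{th:one}
Assume that $\Gamma$ is an Ahlfors regular Jordan arc or Jordan curve. Then
\[
\lim_{n\to\infty}W_n^*(\Gamma,w)=2 .
\]
\end{theorem}

When $p\ge2$, each component must carry an integer number of zeros, and this raises the norm further. To measure the increase, define
\begin{equation}\label{eq:q}
q(x):=\inf\Big\{\int f\,d\mu:\ 0\le f\in L^1(\mu),\ \int f\kappa\,d\mu=x\Big\},\qquad x\in\mathbb R_0^p .
\end{equation}
By (\ref{eq:kappa}) and (\ref{eq:onto}), every $x$ is produced by a nonnegative locally constant $f$ of size $O(|x|)$. Thus $q$ is sublinear, continuous and comparable to $|x|$, and the infimum is unchanged if only continuous $f$ are admitted. Geometrically, $q$ is the Minkowski functional of the convex hull of the essential range of $\kappa$. For $x\in\mathbb R^p$ with $\sum_jx_j\in\mathbb Z$, put
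\[
D(x):=\min\{q(x-m):\ m\in\mathbb Z^p,\ x-m\in\mathbb R_0^p\}.
\]
This function is continuous, bounded and $\mathbb Z^p$-periodic, and it vanishes exactly on $\mathbb Z^p$. Finally, let
\[
x_n:=n\boldsymbol\mu-\int\kappa\log w\,d\mu .
\]

\begin{theorem}\label{th:several}
Assume that $\Gamma$ is Ahlfors regular. Then, as $n\to\infty$,
\begin{equation}\label{eq:main}
W_n^*(\Gamma,w)=2e^{D(x_n)}+o(1).
\end{equation}
\end{theorem}

Take $w\equiv1$. The points $n\boldsymbol\mu$ return arbitrarily close to $\mathbb Z^p$, but their distance from $\mathbb Z^p$ tends to zero only if $\boldsymbol\mu\in\mathbb Z^p$. Hence $\liminf_nW_n^*(\Gamma,1)=2$, and (\ref{eq:question}) holds if and only if $\Gamma$ is connected. If the numbers $\mu(\Gamma_j)$ are rationally independent, then by Kronecker's theorem the limit points of $W_n^*(\Gamma,1)$ fill the interval $[2,2e^{\max D}]$.

One half of (\ref{eq:main}) requires only finite length.

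\begin{theorem}\label{th:lower}
Assume only that $\Gamma$ is rectifiable. Then, as $n\to\infty$,
\[
W_n^*(\Gamma,w)\ge2e^{D(x_n)}-o(1).
\]
\end{theorem}

\begin{remark}
We do not prove the matching upper estimate for rectifiable sets that are not Ahlfors regular.
\end{remark}

For $p=1$ we also obtain the strong asymptotics of the extremal polynomials. Let $\Phi$ map $\Omega$ conformally onto $\{|t|>1\}$, with $\Phi(z)\sim z/\capa(\Gamma)$ at infinity. Let $R$ be the analytic function in $\Omega$ with $\log|R|=H[\log w]$ and $R(\infty)=S(w)$.

\begin{theorem}\label{th:strong}
Assume that $\Gamma$ is an Ahlfors regular Jordan arc or Jordan curve, and that $P_n\in\mathcal P_n^*$ satisfy $\|wP_n\|_\Gamma/t_n^*(\Gamma,w)\to1$. Then, locally uniformly in $\Omega$,
\[
P_n(z)=\capa(\Gamma)^n\,\Phi^n(z)\,\frac{R(\infty)}{R(z)}\,\{1+o(1)\}.
\]
\end{theorem}

The factor $e^{D(x_n)}$ differs from the almost periodic factor of Widom's theory, even on the real line.

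\begin{example}
Let $\Gamma=[-1,-a]\cup[a,1]$, with $0<a<1$, and let $w\equiv1$.
\end{example}
Write $\mathbf K(a):=\int_0^1[(1-x^2)(1-a^2x^2)]^{-1/2}dx$. Up to sign, the complex derivatives $2\partial g$ and $2\partial\omega_1$ are
\[
\frac{z}{\sqrt{(z^2-1)(z^2-a^2)}}\quad\text{and}\quad
\frac{1}{2\mathbf K(a)\sqrt{(z^2-1)(z^2-a^2)}} .
\]
Hence $\kappa_1(x)=\pm1/(2\mathbf K(a)x)$ and $q((s,-s))=2a\mathbf K(a)|s|$. Since $x_n=(n/2,n/2)$, Theorem~\ref{th:several} gives
\[
W_{2k}^*(\Gamma,1)\to2,\qquad W_{2k+1}^*(\Gamma,1)\to2e^{a\mathbf K(a)} .
\]
With free zeros, the limit along odd degrees is Akhiezer's $2\sqrt{(1+a)/(1-a)}$; see \cite{CSZ}. This is strictly smaller, because $a\mathbf K(a)>\int_0^1a(1-a^2x^2)^{-1}dx$.

\section{Equioscillating polynomials}\label{sec:equi}

Off the real line, equioscillation does not characterize extremal polynomials. It does, however, produce asymptotically extremal ones.

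Parametrize each $\Gamma_j$ by $[0,1]$, starting from a fixed base point if $\Gamma_j$ is closed. Suppose that $P\in\mathcal P_n^*$ has $m_j$ zeros on $\Gamma_j$. They cut $\Gamma_j$ into $m_j+1$ consecutive closed subarcs, some of which may be degenerate. A \textit{peak} of $P$ on $\Gamma_j$ is a point of $\Gamma_j$ where $w|P|=\|wP\|_{\Gamma_j}$. We say that $P$ \textit{equioscillates} with respect to $w$ if, for every $j$, each of the $m_j+1$ subarcs contains a peak. The zeros of such a polynomial are simple.

The next fact is of a kind familiar from minimax problems on an interval; compare \cite{Fe,FNR2}.

\begin{lemma}\label{lem:exist}
For any positive integers $m_1,\dots,m_p$ there is an equioscillating polynomial with $m_j$ zeros on $\Gamma_j$.
\end{lemma}

\begin{proof}
The parameter lengths $\ell_{jk}$, $0\le k\le m_j$, of the subarcs range over a product $X$ of $p$ simplices, and they determine $P$. Let $M_{jk}$ be the maximum of $w|P|$ on the corresponding subarc. It is continuous on $X$ and vanishes exactly when $\ell_{jk}=0$. So $\ell\mapsto(M_{jk}/\sum_iM_{ji})_{j,k}$ maps every face of $X$ into itself. The linear homotopy to the identity preserves $\partial X$, and therefore the map has Brouwer degree one. In particular, it attains the point whose components are the barycenters of the simplices.
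\end{proof}

\begin{theorem}\label{th:equi}
Assume that $\Gamma$ is Ahlfors regular. Let $P_n\in\mathcal P_n^*$ equioscillate with respect to $w$ and have $n\mu(\Gamma_j)+O(1)$ zeros on each $\Gamma_j$. Put $c_j=c_j(n):=\log\|wP_n\|_{\Gamma_j}$. Then, locally uniformly in $\Omega$,
\begin{equation}\label{eq:equi}
ng-\log|P_n|+\sum_jc_j\omega_j-H[\log w]\longrightarrow\log2 .
\end{equation}
\end{theorem}

Here and below, $n$ may tend to infinity through a subsequence.

\section{Proofs}\label{sec:proofs}

\subsection{Rescaling at a typical point}
Both estimates come from the entire functions that arise as limits of polynomials on the scale $1/n$. This device is familiar from Lubinsky's work on universality \cite{Lu}.

Let $\mathbb T$ be the unit circle, and let $\Psi_j$ map $\{|t|>1\}$ conformally onto the exterior of $\Gamma_j$, fixing infinity. If $\Gamma_j$ is closed, let $\varphi_j$ map $\mathbb D$ conformally onto its interior. On $\mathbb T$ these maps trace a curve once and an arc twice. By the theorem of F.~and M.~Riesz they are absolutely continuous there. At almost every point they have a finite nonzero angular derivative, which is also the derivative along $\mathbb T$; see \cite{Po}.

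By reflection, $g\circ\Psi_j$ extends harmonically across $\mathbb T$. Its radial derivative $\beta_j$ on $\mathbb T$ is continuous, satisfies $\beta_j\ge\beta_0>0$, and
\begin{equation}\label{eq:pull}
\int f\,d\mu=\sum_j\frac1{2\pi}\int_{\mathbb T}(f\circ\Psi_j)\,\beta_j\,|d\xi| .
\end{equation}
Thus $\mu$ and arclength have the same null sets, and these correspond to null sets of $\mathbb T$ under $\Psi_j$ and $\varphi_j$.

We call $z\in\Gamma_j$ \textit{typical} if the following conditions hold:
\begin{itemize}
\item $z$ is neither an endpoint nor the base point, and the arclength parametrization has a unimodular derivative $\tau=\tau(z)$ at $z$;
\item $\mu(B(z,r))=O(r)$;
\item $\Psi_j$, and $\varphi_j$ if defined, are differentiable in the above sense at every preimage of $z$.
\end{itemize}
Almost every point is typical. At a typical point the sets $(\Gamma-z)/(r\tau)$ converge locally to $\mathbb R$ as $r\to0$. If two of their points converge to $x$ and $x'$, then the short subarc joining them converges to $[x,x']$.

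By Jensen's formula, the mean of $g$ over $\partial B(z,r)$ is $O(r)$. As $g$ is nonnegative and subharmonic, it follows that $g(\zeta)\le C(z)|\zeta-z|$. The angular derivatives give, locally uniformly for $\pm y>0$,
\begin{equation}\label{eq:glimit}
\lim_{n\to\infty}ng\big(z+\tau(x+iy)/n\big)=a_\pm|y| .
\end{equation}
Here $a_\pm=\beta_j(\xi)/|\Psi_j'(\xi)|$ if the side in question faces $\Omega$ and $\xi$ is the corresponding preimage of $z$. On the inner side of a closed curve, $a_\pm=0$. We put $a(z):=a_++a_-$. For every preimage $\xi$ of $z$ we then have
\begin{equation}\label{eq:abeta}
a(z)|\Psi_j'(\xi)|\ge\beta_0 .
\end{equation}

\begin{lemma}\label{lem:blow}
Let $z\in\Gamma_j$ be typical. Let $P_n\in\mathcal P_n^*$ and $N_n>0$ satisfy $\|wP_n\|_{\Gamma_j}\le N_n$ and $\|wP_n\|_\Gamma=O(N_n)$. Then the functions
\[
F_n(\zeta):=w(z)P_n(z+\tau\zeta/n)/N_n
\]
are locally uniformly bounded. Every subsequential limit $F\not\equiv0$ has the form $e^{i(b\zeta+b')}F_0(\zeta)$ with $b,b'\in\mathbb R$. The function $F_0$ is real entire, of some exponential type $\sigma\ge0$, has only real zeros, and satisfies $|F_0|\le1$ on $\mathbb R$. Moreover, for $y>0$,
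\begin{equation}\label{eq:DS}
|F(iy)F(-iy)|\le e^{2\sigma y},\qquad
-\frac1\pi\int_{\mathbb R}\frac{y\log|F(x)|}{x^2+y^2}\,dx\ge\log2-e^{-2\sigma y}.
\end{equation}
\end{lemma}

\begin{proof}
The Bernstein--Walsh inequality gives $|F_n(\zeta)|\le Ce^{C|\zeta|}$. Since the dilated sets converge to $\mathbb R$, we have $|F|\le1$ on $\mathbb R$, and by Hurwitz's theorem the zeros of $F$ are real. Hence $F(\zeta)/\overline{F(\bar\zeta)}$ is a zero-free entire function of exponential type, unimodular on $\mathbb R$. This gives the factorization.

By the Duffin--Schaeffer inequality, $|F_0(\pm iy)|\le\cosh\sigma y$. The Poisson integral of $\log|F_0|$ at $iy$ equals $\log|F_0(iy)|-\sigma y$. Both facts are in \cite[Ch.~6]{Bo}, and together they yield (\ref{eq:DS}).
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}
For the next two lemmas, $\Gamma$ is rectifiable and $P_n\in\mathcal P_n^*$ is any sequence with $N_n:=\|wP_n\|_\Gamma=O(\capa(\Gamma)^n)$. Put
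\[
h_n:=\log\frac{N_n}{w|P_n|}\ \text{ on }\Gamma,\qquad
v_n:=ng-\log|P_n|+\log\frac{N_n}{\min w}\ \text{ on }\overline{\mathbb C} .
\]
Both functions are nonnegative, $v_n$ is harmonic off $\Gamma$, and $v_n(\infty)=O(1)$.

The second inequality in (\ref{eq:DS}) is useful only when $\sigma>0$. To secure this, we show that $P_n$ is not too small on either side of $\Gamma$.

\begin{lemma}\label{lem:sides}
For every $\varepsilon>0$ and either choice of sign,
\[
\lim_{Y\to\infty}\limsup_{n\to\infty}\ \mu\{z:\ v_n(z\pm i\tau(z)Y/n)>\varepsilon Y\}=0 .
\]
\end{lemma}

\begin{proof}
Fix $j$. By (\ref{eq:outer}), $v_n=H[v_n|_\Gamma]$ in $\Omega$, and the boundary functions are bounded in $L^1(\mu)$. Near $\Gamma_j$ the contribution of the other components is $O(1)$. That of $\Gamma_j$, composed with $\Psi_j$, is at most the Poisson integral of $v_n\circ\Psi_j|_{\mathbb T}$. So, for a small fixed $y_0$, the Hardy--Littlewood theorem gives
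\begin{equation}\label{eq:weak}
|\{\xi\in\mathbb T:v_n^*(\xi)>A\}|\le C/A,\qquad
v_n^*(\xi):=\sup_{0<y\le y_0}v_n(\Psi_j((1+y)\xi)).
\end{equation}

Let $z=\Psi_j(\xi)$ be typical, and let $\nu=\pm i\tau$ be the normal on the side belonging to $\xi$. Then $\Psi_j((1+y)\xi)=z+y|\Psi_j'(\xi)|\nu+o(y)$. By Harnack's inequality,
\[
v_n(z+y\nu)\le C(z)\,v_n(\Psi_j((1+y)\xi)),\qquad 0<y\le1/C(z).
\]
With (\ref{eq:weak}), this settles all sides facing $\Omega$. The same comparison applies to $\varphi_j$ when $\Gamma_j$ is closed. It therefore remains to prove, for $V_n:=v_n\circ\varphi_j$ and every $\varepsilon>0$, that
\begin{equation}\label{eq:inner}
\lim_{Y\to\infty}\limsup_{n\to\infty}|\{\eta\in\mathbb T:V_n((1-Y/n)\eta)>\varepsilon Y\}|=0 .
\end{equation}

First, $V_n(0)=o(n)$. Indeed, let $\lambda$ be a weak limit of the normalized zero counting measures of the $P_n$. Since $v_n$ is locally bounded in $\Omega$, the function $\int\log|z-\zeta|\,d\lambda(\zeta)$ equals $g+\log\capa(\Gamma)$ there. By upper semicontinuity it is at least $\log\capa(\Gamma)$ on $\Gamma$. So $\lambda$ has minimal energy, and $\lambda=\mu$. Hence $v_n/n\to0$ inside $\Gamma_j$.

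Next, let $z=\varphi_j(\eta)=\Psi_j(\xi)$ be typical, and put $z'=\Psi_j((1+y)\xi)$ and $z''=\varphi_j((1-y)\eta)$. There are constants $c,C,C'$, depending on $z$, such that for small $y$ the disk $B(z'',cy)$ lies both inside $\Gamma_j$ and in $B(z',Cy)$, and $g\le C'y$ on the latter disk. The function $C'ny-ng+v_n$ is nonnegative and superharmonic in the larger disk, and harmonic in the smaller one. Comparing area means, we get
\begin{equation}\label{eq:cross}
V_n((1-y)\eta)\le b\,(ny+v_n^*(\xi)),\qquad 0<y\le1/b,
\end{equation}
with a finite $b$ that depends on $\eta$ but not on $n$.

Choose a compact $E\subset\mathbb T$, of nearly full measure, on which (\ref{eq:cross}) holds with a single $b$. For $A>0$, let $E_n$ be the compact subset of $E$ on which $v_n^*(\xi)\le A$. By (\ref{eq:weak}) and absolute continuity, $|E\setminus E_n|\le\theta(A)$, where $\theta(A)\to0$ as $A\to\infty$. Write $V_n$ as the Poisson integral of a positive measure $\lambda_n$. Then (\ref{eq:cross}) implies
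\begin{equation}\label{eq:arcs}
\lambda_n(J)\le Cbn|J|^2
\end{equation}
for every closed arc $J$ that meets $E_n$ and has $A/n\le|J|\le1/b$.

We now argue as for the Marcinkiewicz integral \cite[Ch.~I]{St}. We may assume that $E_n\ne\emptyset$. With $d$ the distance to $E_n$ along $\mathbb T$, Fubini's theorem gives
\[
\int_{E_n}V_n((1-y)\eta)\,|d\eta|\le C\int\min(1,y/d)\,d\lambda_n .
\]
Fix $\delta<1/(2b)$ and split the last integral into three parts.

The set $\{d\le A/n\}$ is covered by $O(n/A)$ arcs of length $3A/n$ meeting $E_n$, so it contributes at most $CbA$. The set $\{d>\delta\}$ contributes at most $CyV_n(0)/\delta$. Finally, let $I$ be a complementary arc of $E_n$, and let $r=2^kA/n\le\min(|I|,\delta)$, with $k\ge0$. By (\ref{eq:arcs}), the set $I\cap\{r<d\le2r\}$ contributes at most $Cbnyr$. Summation over $k$ gives $Cbny\min(|I|,\delta)$. If $E^\delta$ is the closed $\delta$-neighborhood of $E$, then
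\[
\sum_I\min(|I|,\delta)\le|E^\delta\setminus E_n|\le|E^\delta\setminus E|+\theta(A).
\]

Taking $y=Y/n$ and using $V_n(0)=o(n)$, we arrive at
\[
\limsup_{n\to\infty}\frac1Y\int_{E_n}V_n((1-Y/n)\eta)\,|d\eta|
\le Cb\Big(\frac AY+|E^\delta\setminus E|+\theta(A)\Big).
\]
Apply Chebyshev's inequality, and let $Y\to\infty$, $\delta\to0$ and $A\to\infty$, in this order. The upper limit in (\ref{eq:inner}) is then seen to be at most $|\mathbb T\setminus E|$, which is arbitrarily small.
\end{proof}

\begin{lemma}\label{lem:log2}
For every nonnegative $\phi\in L^\infty(\mu)$,
\[
\liminf_{n\to\infty}\int\phi h_n\,d\mu\ge\log2\int\phi\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. Let $Z_n$ be the set of typical $z$ with
\[
v_n(z+i\tau Y_1/n)+v_n(z-i\tau Y_1/n)\le a(z)Y_1/2 .
\]
Since $a>0$, Lemma~\ref{lem:sides} lets us fix $Y_1$ so that $\mu(\Gamma\setminus Z_n)<\varepsilon$ for large $n$. Fix $j$ and $Y>0$, put $\tilde\phi:=\beta_j\cdot(\phi\circ\Psi_j)$, and define
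\[
J_n(\xi):=\frac1\pi\int_{\mathbb R}\tilde\phi(\xi e^{is/n})\,h_n(\Psi_j(\xi e^{is/n}))\,\frac{Y\,ds}{s^2+Y^2}.
\]
The functions $J_n$ and $\tilde\phi\cdot(h_n\circ\Psi_j)$ have the same integral over $\mathbb T$.

Let $\xi$ be a Lebesgue point of $\tilde\phi$ such that $z=\Psi_j(\xi)$ is typical. Consider a subsequence along which $z\in Z_n$ and, in the notation of Lemma~\ref{lem:blow}, $F_n\to F$. We have $\log|F_n(\zeta)|\ge(ng-v_n)(z+\tau\zeta/n)$, so (\ref{eq:glimit}) gives
\[
\log|F(iY_1)F(-iY_1)|\ge a(z)Y_1/2 .
\]
Thus $F\not\equiv0$, and $2\sigma\ge a(z)/2$ by (\ref{eq:DS}).

For each $s$ we have $h_n(\Psi_j(\xi e^{is/n}))\to-\log|F(\pm|\Psi_j'(\xi)|s)|$. Along a further subsequence, $\tilde\phi(\xi e^{is/n})\to\tilde\phi(\xi)$ for almost every $s$. Fatou's lemma, (\ref{eq:DS}) with $y=|\Psi_j'(\xi)|Y$, and (\ref{eq:abeta}) show that the lower limit of $J_n(\xi)$ along this subsequence is at least $\tilde\phi(\xi)(\log2-e^{-\beta_0Y/2})$. For the whole sequence it follows that
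\[
\liminf_{n\to\infty}\big[J_n(\xi)+\tilde\phi(\xi)1_{\Gamma\setminus Z_n}(z)\big]\ge\tilde\phi(\xi)\big(\log2-e^{-\beta_0Y/2}\big).
\]
Integrate over $\mathbb T$ and sum over $j$. By (\ref{eq:pull}) and Fatou's lemma,
\[
\liminf_{n\to\infty}\int\phi h_n\,d\mu+\varepsilon\|\phi\|_\infty\ge\big(\log2-e^{-\beta_0Y/2}\big)\int\phi\,d\mu .
\]
Now let $Y\to\infty$ and $\varepsilon\to0$.
\end{proof}

To prove Theorem~\ref{th:lower}, let $P_n$ be restricted Chebyshev polynomials. Since $D$ is bounded, we need only consider subsequences along which $W_n^*$ is bounded. Let $m(n)\in\mathbb Z^p$ list the numbers of zeros of $P_n$ on the components. Taking the value at infinity and the flux in (\ref{eq:outer}), we find
\begin{equation}\label{eq:identities}
\int h_n\,d\mu=\log\frac{N_n}{S(w)\capa(\Gamma)^n},\qquad
\int h_n\kappa\,d\mu=x_n-m(n).
\end{equation}
So $x_n-m(n)$ is bounded, and we may assume that it converges to some $x\in\mathbb R_0^p$.

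By the Hahn--Banach theorem there is a linear functional $\ell\le q$ with $\ell(x)=q(x)$. The definition (\ref{eq:q}) shows that $\int f\ell(\kappa)\,d\mu\le\int f\,d\mu$ for all $f\ge0$. Hence $\phi:=1-\ell(\kappa)$ is nonnegative almost everywhere, and $\int\phi\,d\mu=1$. By (\ref{eq:identities}) and Lemma~\ref{lem:log2},
\[
\log W_n^*(\Gamma,w)=\int\phi h_n\,d\mu+\ell(x_n-m(n))\ge\log2+q(x)-o(1).
\]
Since $q(x)=q(x_n-m(n))+o(1)\ge D(x_n)+o(1)$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{th:equi}}
Put $v:=ng-\log|P_n|$. Choose $s_0>0$ such that, for $0<s\le s_0$, the set $\{g=s\}$ consists of $p$ analytic Jordan curves $\Lambda_j(s)$, with $\Lambda_j(s)$ surrounding $\Gamma_j$. With $C_\Gamma$ as in Lemma~\ref{lem:BJ}, set
\[
L:=32C_\Gamma,\qquad s_n:=L/n,
\]
and let $U_j$ be the interior of $\Lambda_j(s_n)$. The main step is a uniform bound.

\begin{lemma}\label{lem:bound}
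There is a constant $C$ such that, for all large $n$ and all $j,k$, we have $|c_j-c_k|\le C$ and
\[
|v(z)+c_j|\le C
\]
whenever $g(z)\ge s_n$, and also whenever $z\in U_j$ and $\dist(z,\Gamma_j)\ge\frac12\dist(z,\partial U_j)$.
\end{lemma}

\begin{proof}
Fix $j$. Let $\varrho$ be the pseudo-hyperbolic distance in $U_j$, so that $G:=-\log\varrho$ is the Green function of $U_j$. Put $G_3:=\min(G,3)$, and note that
\begin{equation}\label{eq:G3}
G_3\le4(1-\varrho)\le4G .
\end{equation}
Write $M_j(s)$ for the maximum of $v$ on $\Lambda_j(s)$.

Inside $\Lambda_j(s_0)$, the Green function of the exterior of $\Gamma_j$ is at most a constant multiple of $g$. The Bernstein--Walsh inequality for $\Gamma_j$ therefore gives $v+c_j\ge-A_0$ on $\partial U_j$, with $A_0\ge0$ independent of $n$. Let $u$ be the harmonic function in $U_j$ with boundary values $v+c_j+A_0$. Then
\[
0\le u\le M:=M_j(s_n)+c_j+A_0 .
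\]
The Poisson--Jensen formula reads
\begin{equation}\label{eq:PJ}
v+c_j+A_0=ng-L+u+\sum_\alpha G(\cdot,\alpha)\quad\text{in }U_j,
\end{equation}
where $\alpha$ runs over the zeros of $P_n$ on $\Gamma_j$. At a peak $e\in\Gamma_j$ we have $v(e)+c_j=\log w(e)$, and so
\begin{equation}\label{eq:peak}
u(e)+\sum_\alpha G(e,\alpha)\le A:=A_0+L+\|\log w\|_\Gamma .
\end{equation}
Call a zero \textit{near} if it is within $\varrho$-distance $1/2$ of a peak, and \textit{far} otherwise.

\smallskip\noindent\textit{Far zeros.}
Given $z\in U_j$, map $U_j$ conformally onto $\mathbb D$ by $f$, with $f(z)=0$. The subarc that follows a far zero $\alpha$ contains a peak. Its image therefore has length at least $(1-|f(\alpha)|)/2$. These subarcs do not overlap, so (\ref{eq:G3}) and Lemma~\ref{lem:BJ} give
\begin{equation}\label{eq:far}
\sum_{\alpha\text{ far}}G_3(z,\alpha)\le8C_\Gamma=L/4 .
\end{equation}

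\smallskip\noindent\textit{Near zeros.}
The function $\tilde u:=u+\sum_{\alpha\text{ near}}G_3(\cdot,\alpha)$ is continuous on $\overline{U_j}$ and at most $M$ on $\partial U_j$. It is harmonic outside the closed $\varrho$-disks of radius $e^{-3}$ about the near zeros. A point $z$ of one of these disks satisfies $\varrho(z,e)\le3/5$ for some peak $e$. Then $u(z)\le4u(e)$ by Harnack's inequality. Also, $1-\varrho(z,\alpha)\le4(1-\varrho(e,\alpha))$ for all $\alpha$, by the triangle inequality for the hyperbolic metric. Hence $\tilde u(z)\le16A$, by (\ref{eq:G3}) and (\ref{eq:peak}). The maximum principle yields $\tilde u\le\max(M,16A)$ in $U_j$. Together with (\ref{eq:PJ}) and (\ref{eq:far}), this shows that
\begin{equation}\label{eq:key}
v(z)+c_j+A_0\le ng(z)-\tfrac34L+\max(M,16A)\quad\text{if }\varrho(z,\Gamma_j)\ge e^{-3}.
\end{equation}

\smallskip\noindent\textit{An alternative.}
We check that (\ref{eq:key}) applies on $\Lambda_j(s_n/2)$. The modulus of the ring between $\Gamma_j$ and $\partial U_j$ tends to zero. So, for large $n$, no $\varrho$-disk of radius $1/2$ contains $\Gamma_j$. Beurling's projection theorem \cite[Ch.~III]{GM}, applied in such a disk centered at $\alpha\in\Gamma_j$, gives $g(z)/s_n\le\frac4\pi\sqrt{2\varrho(z,\alpha)}$. On $\Lambda_j(s_n/2)$ this means that $\varrho(z,\alpha)\ge\pi^2/128>e^{-3}$.

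By (\ref{eq:key}), therefore, either $M\le16A$ or $M_j(s_n/2)\le M_j(s_n)-L/4$. The function $M_j$ is convex, because $v-\lambda g$ is harmonic between level curves for every real $\lambda$. Thus at least one of the following holds:
\begin{enumerate}
\item[(a)] $-A_0\le v+c_j\le16A$ on $\Lambda_j(s_n)$;
\item[(b)] $M_j(s_0)\ge M_j(s_n)+\frac n2(s_0-s_n)$.
\end{enumerate}

\smallskip\noindent\textit{Exclusion of} (b).
Let $I_j(s)$ be the mean of $v$ over $\Lambda_j(s)$ with respect to $(\partial g/\partial\nu)|dz|$. By Green's formula, $I_j$ is affine, and its slope is the $j$th coordinate of $\flux(v)$ divided by $\mu(\Gamma_j)$. By hypothesis this slope is $O(1)$.

Let $M^*:=\max_jM_j(s_n)$ be attained at $j=k$. Then $v\le M^*$ on $\{g\ge s_n\}$, so (b) fails for $k$. By (a), $I_k(s_n)\ge M^*-C$, and hence $I_k(s_0)\ge M^*-C$. Harnack's inequality for $M^*-v$ in $\{g>s_0/2\}$ now gives $v\ge M^*-C$ on all of $\{g=s_0\}$. For every $j$ we obtain
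\[
M_j(s_n)\ge I_j(s_n)\ge M^*-C\ge M_j(s_0)-C .
\]
So for large $n$, (b) fails and (a) holds for every $j$. It follows that $c_j=-M^*+O(1)$, and that $v+c_j=O(1)$ on $\{g\ge s_n\}$.

Finally, let $z\in U_j$ and $\dist(z,\Gamma_j)\ge\frac12\dist(z,\partial U_j)$. Koebe's theorems show that $\varrho(z,\Gamma_j)\ge e^{-3}$, so (\ref{eq:key}) bounds $v(z)+c_j$ from above. The lower bound follows from the Bernstein--Walsh inequality for $\Gamma$.
\end{proof}

We can now identify the rescaled limits.

\begin{lemma}\label{lem:cos}
Let $z\in\Gamma_j$ be typical, and take $N_n=e^{c_j}$ in Lemma~\ref{lem:blow}. Put $\sigma=a(z)/2$. For every subsequential limit $F$ there is a real $\theta$ such that
\[
a_\pm|y|-\log|F(iy)|=\sigma|y|-\log|\cos(i\sigma y+\theta)|,\qquad\pm y>0 .
\]
\end{lemma}

\begin{proof}
Let $\zeta=x+iy$, with $|y|$ larger than a constant that depends only on $z$. By (\ref{eq:glimit}), Lemma~\ref{lem:bound} applies at $z+\tau\zeta/n$ for large $n$. On a side facing $\Omega$ this is because $ng>L$ there. On an inner side it is because the distances to $\Gamma_j$ and $\partial U_j$ are $(|y|+o(1))/n$ and at most $(|y|+L/a(z)+o(1))/n$. Hence $\log|F(\zeta)|=a_\pm|y|+O(1)$, uniformly in $x$.

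In particular $F\not\equiv0$. Since $|F_0(\zeta)|^2=|F(\zeta)F(\bar\zeta)|$, we have for large $|y|$
\begin{equation}\label{eq:sinetype}
\log|F_0(\zeta)|=\sigma|y|+O(1).
\end{equation}
Thus $F_0$ has type $\sigma$. As $\log|F/F_0|$ is linear in $y$, we also get $a_\pm|y|-\log|F|=\sigma|y|-\log|F_0|$. It remains to show that $F_0(\zeta)=\cos(\sigma\zeta+\theta)$.

The short subarc between any two zeros of $P_n$ near $z$ contains a peak. Passing to the limit, we see that the zeros of $F_0$ are simple, and that $|F_0|$ attains the value $1$ between any two of them. By the Cartwright--Levinson theorem \cite[Ch.~8]{Bo}, these zeros have density $\sigma/\pi>0$ on both half-axes. By Laguerre's theorem \cite[\S2.8]{Bo}, $F_0'$ has one simple zero between consecutive zeros of $F_0$, and no other zeros. So $F_0=\pm1$ at every critical point, and
\[
Q:=(1-F_0^2)/(F_0')^2
\]
is entire. Being a quotient of functions of exponential type, it is of exponential type.

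The gradient estimate for harmonic functions, applied to (\ref{eq:sinetype}), shows that $(F_0'/F_0)^2\to-\sigma^2$ as $|y|\to\infty$, uniformly in $x$. Hence $Q\to\sigma^{-2}$ in the same sense. By the Phragm\'en--Lindel\"of principle in a strip, $Q$ is bounded, and so $Q\equiv\sigma^{-2}$. Differentiating $(F_0')^2=\sigma^2(1-F_0^2)$ gives $F_0''=-\sigma^2F_0$, and the claim follows.
\end{proof}

To finish the proof of Theorem~\ref{th:equi}, denote the left-hand side of (\ref{eq:equi}) by $T_n$. By Lemma~\ref{lem:bound}, these harmonic functions are uniformly bounded on $\{g\ge s_n\}$. Fix $Y>2L/\beta_0$. For large $n$, all the points $z_n:=\Psi_j((1+Y/n)\xi)$, $\xi\in\mathbb T$, lie in that set.

If $z=\Psi_j(\xi)$ is typical, then $\zeta_n:=n(z_n-z)/\tau$ tends to $\pm iY|\Psi_j'(\xi)|$. Since the differences $c_j-c_k$ are bounded,
\[
T_n(z_n)=ng(z_n)-\log|F_n(\zeta_n)|+o(1).
\]
We have $\sinh|t|\le|\cos(it+\theta)|\le\cosh t$ for real $t$. So Lemma~\ref{lem:cos}, with (\ref{eq:glimit}) and (\ref{eq:abeta}), gives
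\[
\limsup_{n\to\infty}|T_n(z_n)-\log2|\le-\log\big(1-e^{-\beta_0Y}\big)
\]
for almost every $\xi$.

Let $K\subset\Omega$ be compact. By the maximum principle and the Poisson formula outside each of the curves $\Psi_j((1+Y/n)\mathbb T)$, we have for large $n$
\[
\max_K|T_n-\log2|\le C_K\sum_j\int_{\mathbb T}\big|T_n(\Psi_j((1+Y/n)\xi))-\log2\big|\,|d\xi|,
\]
with $C_K$ independent of $Y$. The integrands are uniformly bounded. Letting $n\to\infty$ and then $Y\to\infty$, we obtain (\ref{eq:equi}). \qed

\subsection{Proof of Theorems~\ref{th:one} and \ref{th:several}}
For $p=1$ we have $D=0$, so Theorem~\ref{th:one} is a special case of Theorem~\ref{th:several}. In view of Theorem~\ref{th:lower}, only the upper estimate in (\ref{eq:main}) is left.

Choose $m(n)\in\mathbb Z^p$, with coordinate sum $n$, such that $q(x_n-m(n))=D(x_n)$. Then $x_n-m(n)$ is bounded. It suffices to treat a subsequence along which it converges to some $x$, so that $D(x_n)\to q(x)$. Given $\varepsilon>0$, take a continuous $f\ge0$ with
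\[
\int f\kappa\,d\mu=x,\qquad\int f\,d\mu\le q(x)+\varepsilon .
\]
For large $n$, Lemma~\ref{lem:exist} provides $P_n\in\mathcal P_n^*$ that has $m_j(n)$ zeros on $\Gamma_j$ and equioscillates with respect to $we^f$. Apply Theorem~\ref{th:equi} with this weight. Taking the flux in (\ref{eq:equi}), we get
\[
x_n-m(n)-x+\flux\Big(\sum_jc_j\omega_j\Big)\longrightarrow0 .
\]
By (\ref{eq:onto}), all the differences $c_j-c_k$ tend to zero. The value of (\ref{eq:equi}) at infinity then gives
\[
\max_jc_j=n\log\capa(\Gamma)+\log S(w)+\int f\,d\mu+\log2+o(1).
\]
Since $f\ge0$, we have $\log\|wP_n\|_\Gamma\le\max_jc_j$. Therefore
\[
\log W_n^*(\Gamma,w)\le\log2+D(x_n)+\varepsilon+o(1),
\]
and $\varepsilon$ is arbitrary. \qed

\subsection{Proof of Theorem~\ref{th:strong}}
Let $h_n:=\log(\|wP_n\|_\Gamma/(w|P_n|))$. By Theorem~\ref{th:one} and the first identity in (\ref{eq:identities}), $\int h_n\,d\mu\to\log2$. Applying Lemma~\ref{lem:log2} to $\phi$ and to $1-\phi$, where $0\le\phi\le1$, we see that $h_n\to\log2$ weakly in $L^1(\mu)$.

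Harmonic measure at any point of $\Omega$ has a bounded density with respect to $\mu$. Hence the nonnegative harmonic functions $H[h_n]$ tend to $\log2$ pointwise, and so locally uniformly. By (\ref{eq:outer}), the analytic function
\[
\frac{P_n(z)R(z)}{\capa(\Gamma)^n\,\Phi^n(z)\,R(\infty)}
\]
has modulus $\exp\{H[h_n](\infty)-H[h_n](z)\}$, which tends to $1$. Its value at infinity is $1$. It therefore tends to $1$ locally uniformly in $\Omega$. \qed

\end{document}
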